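\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\g{\gamma}
\def\de{\partial}
\def\ma{\widetilde{\alpha}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cont}{Cont}

\title{Stationary arcs, the minimal exponent, and the Milnor number}
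\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05, 14E18; Secondary 13H15, 32S30, 14P10}
\keywords{Arc space, volume, minimal exponent, Milnor number, vanishing cycle}

\begin{document}

\maketitle

\section{Introduction}

In this paper, we bound the minimal exponent of an isolated hypersurface singularity in terms of arcs, and use volumes of arcs to determine how small it can be for a given Milnor number, up to a logarithmic error.
We work on $X=\A^n_{\C}$, with $n\ge 2$, and write $R=\C[x_1,\dots,x_n]$ and $\fm=(x_1,\dots,x_n)$.
Let $f\in\fm^2$ have an isolated critical point at the origin; by finite determinacy, this covers all holomorphic germs with such a point.
We denote by $J_f$ the ideal of partial derivatives of $f$, by $\mu=\ell(R_\fm/J_fR_\fm)$ the Milnor number, and by $\ma$ the minimal exponent of $f$ at the origin.
Recall that $\min\{\ma,1\}$ is the log canonical threshold of $f$, and that the singularity is rational if and only if $\ma>1$ \cite{Sai93}.

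For an $\fm$-primary ideal $\fa$, de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM04} proved that $n/\lct(\fa)\le e(\fa)^{1/n}$.
De Fernex and Musta\c{t}\u{a} \cite{dFM15} turned this into an inequality between the volume and the codimension of a set of arcs.
The corresponding result for the minimal exponent is due to Cluckers, Koll\'ar and Musta\c{t}\u{a}, who showed in \cite[Theorem~1.2 and Corollary~1.6]{CKM} that
\begin{equation}\label{eq:CKM}
\ma\ge\lct(f,J_f^2),\qquad\text{and hence}\qquad \frac n{\ma}\le 2\,\mu^{1/n}.
\end{equation}
They asked for stronger inequalities, for instance in multiplicity at least three \cite[Remark~3.4]{CKM}.
A homogeneous singularity of degree $d$ has $\ma=n/d$ and $\mu=(d-1)^n$, so the best bound one can hope for is
\begin{equation}\label{eq:sharp}
\frac n{\ma}\le 1+\mu^{1/n}.
\end{equation}
Our main result comes within an additive term $\log(\mu^{1/n})$ of this, in every dimension.

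\begin{thm}\label{t:main}
For every isolated hypersurface singularity in $n$ variables, we have
\[
\frac n{\ma}\le 1+\mu^{1/n}+\frac{\log\mu}{n}.
\]
\end{thm}

This is stronger than the second inequality in \eqref{eq:CKM} whenever $\mu>1$. It has the following consequences.

\begin{cor}\label{c:main}
\begin{enumerate}
\item[i)] If $f$ has multiplicity $d$ at the origin, then
\[
\ma\cdot\mu^{1/n}\ge n\cdot\frac{d-1}{d+\log(d-1)}.
\]
\item[ii)] For $c>0$ and $n\ge 6c$, let $\mu(n,c)$ be the least Milnor number of an isolated singularity in $n$ variables with $\ma\le c$. Then
\[
(3n/c)^{-2c}\cdot (n/c)^n\le\mu(n,c)<(n/c)^n.
\]
\end{enumerate}
\end{cor}

The first part answers the question in \cite{CKM} with a constant that tends to the optimal one as $d\to\infty$, uniformly in $n$.
The second determines $\mu(n,c)$ up to a factor polynomial in $n$, where \eqref{eq:CKM} leaves a factor $2^n$.
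For $c=k+1$, the number $\mu(n,c)$ is the least Milnor number of a singularity that is not $k$-rational \cite{FL24}.

We expect \eqref{eq:sharp} to hold always, but we are not able to remove the logarithmic term in general. We can do so in the following case.

\begin{prop}\label{p:nondeg}
If $f$ is convenient and nondegenerate with respect to its Newton polyhedron, then \eqref{eq:sharp} holds.
\end{prop}

Musta\c{t}\u{a} \cite[Section~2]{Mus26} proved \eqref{eq:sharp} with $\lct(\fm J_f)$ in place of $\ma$; see also \cite{Kim}.
That invariant is proposed there as an upper bound for $\ma$, and it does not bound $\ma$ from below.
Teissier's inequality, proved by Dirks and Musta\c{t}\u{a} \cite{DM23}, does bound $\ma$ from below, but in terms of \L{}ojasiewicz exponents, which can be much larger than $\mu^{1/n}$.

The proof of Theorem~\ref{t:main} rests on a new lower bound for $\ma$ in terms of the arc space $X_\infty$.
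For a field extension $K/\C$, we put $\cO_K=\bigcup_N K[[t^{1/N}]]$.
A \emph{Puiseux arc} over $K$ is a vector $\g\in\cO_K^n$ of positive order in $t$, and it is an \emph{arc} if $\g\in K[[t]]^n$.
Thus all our arcs are centered at the origin. We write $\ord_\g(g)=\ord_t g(\g)$.

\begin{defi}
An arc $\g$ over $K$ is \emph{$m$-stationary} if $\ord_\g(f)\ge m$ and if, for every rational number $s$ with $0<s<m$, there is a Puiseux arc $\g'$ over an extension of $K$ such that
\[
\ord(\g'-\g)\ge s\qquad\text{and}\qquad\ord_{\g'}(J_f)\ge m-s.
\]
\end{defi}

\begin{thm}\label{t:stationary}
There are an integer $m\ge1$ and an $m$-stationary arc $\g$ whose closure $C$ in $X_\infty$ is a cylinder with
\[
\codim(C)\le m\cdot\ma.
\]
\end{thm}

The single scale $s=m/2$ gives $C\subseteq\Cont^{\ge m}(f,J_f^2)$. By the description of log canonical thresholds via contact loci \cite{ELM04}, this recovers the first inequality in \eqref{eq:CKM} for isolated singularities.
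Using all scales gives more: the bound is exact for all diagonal hypersurfaces, for which \eqref{eq:CKM} can be off by a factor close to $2$ (Example~\ref{e:diagonal}).

To pass from arcs to the Milnor number, we refine the inequality of \cite{dFM15}.
For a Puiseux arc $\g$ and a real number $p>0$, let $\fb_p(\g)=\{g\in R\mid\ord_\g(g)\ge p\}$, and put
\[
\vol(\g)=\limsup_{p\to\infty}\frac{\ell(R/\fb_p(\g))}{p^n/n!}.
\]
For an arc, this is the volume of its closure in the sense of \cite{dFM15}.
Differentiating the coefficients of $\g$ produces a submodule of $\cO_K^n$, whose invariant factors $w_1\ge\dots\ge w_n$ measure the size of $\g$ in $n$ directions (Definition~\ref{d:factors}).

\begin{thm}\label{t:volume}
If the invariant factors $w_1,\dots,w_n$ of a Puiseux arc $\g$ are finite, then
\[
\vol(\g)\ge\frac1{w_1\cdots w_n}.
\]
\end{thm}

The proof of Theorem~\ref{t:stationary} is topological.
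A vanishing cycle over $\tau$ is joined to a critical point by paths along which $\int|\nabla f|\,d\ell$ is at most a constant times $\tau$.
This integral is the Agmon length, familiar from the study of Witten Laplacians \cite{HS85}.
Each point of the cycle is therefore close, at every scale, to a point where the gradient is small.
We then turn the cycles into an arc over a real closed field, and bound its codimension by the size of the periods.
The last step adapts to a real semialgebraic chain the classical estimate of periods by a resolution of singularities (see \cite[Chapter~13]{AGV88}).

The paper is organized as follows.
Section~\ref{s:volume} introduces the invariant factors of an arc and proves Theorem~\ref{t:volume}.
In Section~\ref{s:cycles} we prove Theorem~\ref{t:stationary}.
The bounds for the Milnor number are deduced in the last section.

\section{The volume and the invariant factors of an arc}\label{s:volume}

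Let $K/\C$ be a field extension and let $K\langle t\rangle=\bigcup_NK((t^{1/N}))$ be the fraction field of $\cO_K$.
Every $D\in\Der_\C(K)$ acts on the coefficients of Puiseux series. This gives a derivation of $K\langle t\rangle$ that does not decrease orders.

\begin{defi}\label{d:factors}
For a Puiseux arc $\g$ over $K$, let $T_\g\subseteq\cO_K^n$ be the $\cO_K$-submodule generated by the vectors $D\g$, for $D\in\Der_\C(K)$.
It is extended from a discrete valuation ring $K[[t^{1/N}]]$, so there is a basis $e_1,\dots,e_n$ of $\cO_K^n$ such that
\[
T_\g=\bigoplus_{i=1}^n t^{w_i}\cO_K\,e_i,\qquad \infty\ge w_1\ge\dots\ge w_n>0,
\]
with the convention $t^\infty=0$. We call the $w_i=w_i(\g)$ the \emph{invariant factors} of $\g$.
\end{defi}

For a submodule $T$ of this form, the number of indices with $w_i\le s$ is the dimension of the image of $t^{-s}T\cap\cO_K^n$ in $K^n$.
Hence the $w_i$ are well defined, and none of them increases when $T$ is enlarged.
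The invariant factors of $T+t^s\cO_K^n$ are the numbers $\min\{w_i,s\}$.

\begin{lem}\label{l:perturb}
Let $\g$ be a Puiseux arc over $K$ and let $s$ be a positive rational number.
\begin{enumerate}
\item[i)] If $\g'$ is a Puiseux arc over an extension $K'$ of $K$ and $\ord(\g'-\g)\ge s$, then $w_i(\g')\le w_i(\g)$ for every $i$ such that $w_i(\g)<s$.
\item[ii)] If $u=(u_1,\dots,u_n)$ are indeterminates, then the Puiseux arc $\g+t^su$ over $K(u)$ satisfies $w_i(\g+t^su)\le\min\{w_i(\g),s\}$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the characteristic is zero, every $D\in\Der_\C(K)$ extends to $K'$, and then $D\g'\equiv D\g$ modulo $t^s$.
Thus $T_{\g'}+t^s\cO_{K'}^n$ contains $T_\g$. This gives $\min\{w_i(\g'),s\}\le\min\{w_i(\g),s\}$, which proves i).
For ii), we use the derivations $\de/\de u_i$, together with the derivations of $K$ extended by $Du_i=0$. They show that $T_{\g+t^su}$ contains both $t^s\cO_{K(u)}^n$ and $T_\g$.
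\end{proof}

We next compare the invariant factors with the codimension.
Let $\pi_N\colon X_\infty\to X_N$ be the truncation map. For an irreducible closed set $C\subseteq X_\infty$, we have
\[
\codim(C)=\lim_{N\to\infty}\bigl(nN-\dim\overline{\pi_{N-1}(C)}\bigr),
\]
and this number is finite if and only if $C$ is a cylinder \cite[Section~4]{dFM15}.

\begin{lem}\label{l:codim}
Let $\g$ be an arc over $K$, and let $C$ be the closure of the corresponding point of $X_\infty$.
\begin{enumerate}
\item[i)] We have $w_1(\g)+\dots+w_n(\g)\le\codim(C)$.
\item[ii)] Suppose that $v_1,\dots,v_n\in K[[t]]^n$ are such that, for all $i$ and all $j\ge0$, we have $t^jv_i=D\g$ for some $D\in\Der_\C(K)$. Then $\codim(C)\le\ord\det(v_1,\dots,v_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The dimension of $\overline{\pi_{N-1}(C)}$ is the transcendence degree over $\C$ of the coefficients of $\g$ modulo $t^N$.
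In characteristic zero, this equals the dimension of the $K$-vector space $V_N\subseteq(K[t]/(t^N))^n$ consisting of the classes of the $D\g$.
The space $V_N$ lies in the submodule that it generates, which has codimension $\sum_i\min\{w_i,N\}$. This gives i).
In the situation of ii), $V_N$ contains the submodule generated by the $v_i$, whose codimension is at most $\ord\det(v_1,\dots,v_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:volume}]
We first show that, after permuting the coordinates, $T_\g$ contains vectors
\[
v_k=t^{w_k}(*,\dots,*,1,0,\dots,0),\qquad 1\le k\le n,
\]
with $1$ in position $k$ and the other entries in $\cO_K$.
Choose an element of $T_\g$ having an entry of the least possible order $w_n$. We may assume that this is the last entry and, after multiplying by a unit, that it equals $t^{w_n}$. This element is $v_n$.
We then have $T_\g=T'\oplus\cO_Kv_n$, where $T'=T_\g\cap(\cO_K^{n-1}\times0)$, and also $\cO_K^n=(\cO_K^{n-1}\times0)\oplus\cO_Kt^{-w_n}v_n$.
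Thus $T'$ has invariant factors $w_1,\dots,w_{n-1}$, and we repeat the argument with $T'$.

Write $v_k=\sum_ja_jD_j\g$, with $a_j\in\cO_K$ and $D_j\in\Der_\C(K)$.
The derivation $\Delta_k=\sum_ja_jD_j$ of $K\langle t\rangle$ does not decrease orders.
If $g\in\C[x_k,\dots,x_n]$, then the chain rule gives $\Delta_k(g(\g))=t^{w_k}\frac{\de g}{\de x_k}(\g)$, and therefore
\begin{equation}\label{eq:derivative}
\ord_\g(g)\le w_k+\ord_\g(\de g/\de x_k).
\end{equation}

Let now $g\in R$ be nonzero, with leading monomial $x^\beta$ for the lexicographic order in which $x_1>\dots>x_n$.
Differentiating $\beta_1$ times with respect to $x_1$ gives a polynomial in $x_2,\dots,x_n$ with leading monomial $x_2^{\beta_2}\cdots x_n^{\beta_n}$.
We continue with $x_2$, and so on, until we reach a nonzero constant.
Applying \eqref{eq:derivative} at each step, we get $\ord_\g(g)\le\sum_iw_i\beta_i$.

It follows that the monomials $x^\beta$ with $\sum_iw_i\beta_i<p$ are linearly independent modulo $\fb_p(\g)$.
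The corresponding unit cubes $\beta+[0,1)^n$ cover the simplex $\{z\in\R_{\ge0}^n\mid\sum_iw_iz_i<p\}$. Hence
\begin{equation}\label{eq:length}
\ell(R/\fb_p(\g))\ge\frac{p^n}{n!\,w_1\cdots w_n}
\end{equation}
for every $p>0$, and the theorem follows.
\end{proof}

\begin{cor}\label{c:mult}
Let $\fa\subseteq R$ be an ideal such that $\fa R_\fm$ is $\fm R_\fm$-primary.
If $\g$ is a Puiseux arc with finite invariant factors and $\ord_\g(\fa)\ge a>0$, then
\[
e(\fa R_\fm)\ge\prod_{i=1}^n\frac a{w_i(\g)}.
\]
\end{cor}

\begin{proof}
The ideal $\fb_{ka}(\g)$ is $\fm$-primary and contains $\fa^k$. Apply \eqref{eq:length} and let $k$ go to infinity.
\end{proof}

\begin{rmk}
By Lemma~\ref{l:codim} and the inequality between arithmetic and geometric means, Theorem~\ref{t:volume} implies $\vol(C)^{1/n}\codim(C)\ge n$, which is \cite[Theorem~1.3]{dFM15} on affine space.
Monomial orders were used in this setting in \cite{dFEM04}, and the restriction of a valuation along a linear projection in \cite[Section~2]{dFM15}.
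Other anisotropic refinements, in terms of mixed multiplicities, are given in \cite{DP14,Bai26}.
The introduction of \cite{Bai26} also describes recent work of Pham, which restricts valuations to a flag of polynomial subrings, as we do above.
\end{rmk}

\section{Vanishing cycles and stationary arcs}\label{s:cycles}

Fix a small closed Milnor ball $B=\{|x|\le\rho\}$ for $f$. In particular, the origin is the only critical point of $f$ in $B$.
For small real $\tau>0$, let $F_\tau=B\cap f^{-1}(\tau)$ be the Milnor fiber. We write $\nabla f$ for the vector of partial derivatives and $dx=dx_1\wedge\dots\wedge dx_n$.

We use Malgrange's description of the minimal exponent (\cite{Mal74,Mal75}; see also the introduction of \cite{DM23}).
For a holomorphic $n$-form $\omega$ and a horizontal family of classes $\delta(\tau)\in H_{n-1}(F_\tau,\Z)$, the period $\int_{\delta(\tau)}\omega/df$ has an expansion in terms $\tau^{\alpha-1}(\log\tau)^k$, and $\ma$ is the least $\alpha$ that occurs for some $\omega$ and $\delta$.
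We thus have such a family, a form $\omega$ that we may assume is defined near $B$, and a constant $c_0>0$ with
\begin{equation}\label{eq:period}
\Bigl|\int_{\delta(\tau)}\frac\omega{df}\Bigr|\ge c_0\,\tau^{\ma-1}\qquad\text{for all small }\tau>0.
\end{equation}

Let $S$ be the set of points $x\in B$ such that $f(x)$ is real and positive and the following holds:
\begin{equation}\label{eq:S}
\text{for every $r\in(0,1]$ there is $x'\in\C^n$ with $|x'-x|\le r$ and $r\,|\nabla f(x')|\le5f(x)$.}
\end{equation}
This is a semialgebraic subset of $\C^n=\R^{2n}$, and each $S\cap F_\tau$ is compact.

\begin{prop}\label{p:cycles}
For all small $\tau>0$, the map $H_{n-1}(S\cap F_\tau,\Z)\to H_{n-1}(F_\tau,\Z)$ is surjective.
\end{prop}

\begin{proof}
Let $c>0$ be the minimum of $|\nabla f|$ on the shell $\rho/2\le|x|\le\rho$, and let $M$ be its maximum on $B$. Fix a small $\tau<c\rho/16$.
Let $g$ be a Morsification of $f$, chosen as close to $f$ on $B$ as we need in terms of $\tau$.
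In particular, we assume that $|\nabla g-\nabla f|\le\min\{\tau,c/2\}$ on $B$, and that $g$ has $\mu$ nondegenerate critical points in $B$, with distinct critical values of modulus less than $\tau/4$.
Join $\tau$ to these values by a distinguished system of smooth paths, each of length at most $2\tau$.
The vanishing cycles along these paths form a basis of $H_{n-1}(B\cap g^{-1}(\tau),\Z)$ \cite[Chapter~2]{AGV88}.

We construct these cycles as follows.
Let $z(\lambda)$ be one of the paths, oriented towards $\tau$.
Start with a small vanishing sphere near the corresponding critical point, contained in $\{|x|<\rho/2,\ |\nabla g|\le\tau\}$, and transport it by
\[
\dot x=\dot z\cdot\overline{\nabla g(x)}/|\nabla g(x)|^2.
\]
Along a trajectory we have $g(x)=z$ and $|\nabla g(x)|\,|\dot x|=|\dot z|$, hence
\begin{equation}\label{eq:agmon}
\int|\nabla g|\,d\ell\le2\tau.
\end{equation}
Going from $|x|=\rho/2$ to $|x|=3\rho/4$ would contribute at least $c\rho/8>2\tau$ to this integral.
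The trajectories therefore stay in $\{|x|\le3\rho/4\}$, and they exist along the whole path.
Their endpoints form a cycle $\delta$ that represents the vanishing class.

We claim that for every $x\in\delta$ and $r\in(0,1]$ there is $x'\in B$ with
\begin{equation}\label{eq:witness}
|x'-x|\le r\qquad\text{and}\qquad r\,|\nabla g(x')|\le2\tau.
\end{equation}
If the trajectory ending at $x$ stays within distance $r$ of $x$, we take its starting point.
Otherwise it contains a piece of length at least $r$ within distance $r$ of $x$, and by \eqref{eq:agmon} some point of this piece will do.

It remains to return from $g$ to $f$. Put $g_\lambda=f+\lambda(g-f)$ for $\lambda\in[0,1]$.
If $g$ is close to $f$, then the sets $B\cap g_\lambda^{-1}(\tau)$ form a locally trivial family. On them $|\nabla g_\lambda|$ is bounded below by a positive constant independent of $g$.
Transport by $\dot x=(f-g)\,\overline{\nabla g_\lambda}/|\nabla g_\lambda|^2$, from $\lambda=1$ to $\lambda=0$, thus moves each point of $\delta$ by less than $\min\{\tau/2M,\rho/4\}$, provided $g$ is close enough to $f$.
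The transported cycles form a basis of $H_{n-1}(F_\tau,\Z)$.

Let $y$ be a point of one of them, coming from $x\in\delta$. We check \eqref{eq:S} at $y$.
If $r\le\tau/M$, we take $x'=y$.
Otherwise $|y-x|\le r/2$, and we apply \eqref{eq:witness} with radius $r/2$.
This gives $x'\in B$ with $|x'-y|\le r$ and $r|\nabla g(x')|\le4\tau$, hence $r|\nabla f(x')|\le5\tau$. Thus $y\in S$.
\end{proof}

For a semialgebraic set $\Gamma\subseteq\C^n$ of real dimension $n$, we denote by $|dx|$ the density induced by $dx$ on its smooth $n$-dimensional part.

\begin{lem}\label{l:diverge}
There is a semialgebraic subset $\Gamma\subseteq S$ of real dimension $n$ such that
\[
\int_\Gamma f^{-\ma}\,|dx|=\infty.
\]
\end{lem}

\begin{proof}
By Hardt's triviality theorem \cite[Theorem~9.3.2]{BCR98}, for small $\tau_0>0$ there is a semialgebraic homeomorphism
\[
\Phi\colon(S\cap F_{\tau_0})\times(0,\tau_0]\to S\cap f^{-1}((0,\tau_0])
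\]
with $\Phi(x,\tau_0)=x$ and $f(\Phi(x,\tau))=\tau$.
By Proposition~\ref{p:cycles}, the class $\delta(\tau_0)$ in \eqref{eq:period} is represented by a simplicial cycle $z$ in a semialgebraic triangulation of $S\cap F_{\tau_0}$.
Then $\Phi(z,\tau)$ represents $\delta(\tau)$, and its coefficients do not depend on $\tau$.
Let $\Gamma=\Phi(|z|\times(0,\tau_0])$.

Periods can be computed by integration over semialgebraic cycles \cite{OS17}, and $\omega$ is a bounded multiple of $dx$. Hence \eqref{eq:period} gives a constant $c_1>0$ such that
\[
\int_{\Gamma\cap F_\tau}\Bigl|\frac{dx}{df}\Bigr|\ge c_1\tau^{\ma-1}\qquad\text{for all small }\tau>0.
\]
Since $f$ is real on $\Gamma$, Fubini's theorem applies to the map $f\colon\Gamma\to(0,\tau_0]$.
Multiplying by $\tau^{-\ma}$ and integrating over $\tau$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stationary}]
We divide the argument in three steps.

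\smallskip
\noindent\emph{Step 1: a real divisor.}
Let $\Gamma$ be as in Lemma~\ref{l:diverge}.
After intersecting it with an irreducible component of its Zariski closure, we may assume that $\Gamma\subseteq V(\R)$, where $V\subseteq\A^{2n}_\R$ is an irreducible variety of dimension $n$.
For $\eta$ equal to either the real or the imaginary part of $dx$, we have $\int_\Gamma f^{-\ma}|\eta|=\infty$.

Fix finitely many real polynomials whose signs describe $\Gamma$, and include $\operatorname{Re}f$ among them.
Let $\pi\colon Y\to V$ be a proper resolution of singularities over $\R$ such that the divisors of $\pi^*\eta$, and of those polynomials that do not vanish on $V$, have simple normal crossings together.
Every point of $Y(\R)$ is then the center of a coordinate box, with coordinates $y_1,\dots,y_n$, in which all of them are monomials times units. We take the box small enough that the units are bounded away from $0$ and $\infty$.
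Each open orthant of such a box is either contained in $\pi^{-1}(\Gamma)$ or disjoint from it.

The set $\pi^{-1}(\overline\Gamma)\subseteq Y(\R)$ is compact, so the integral diverges on one orthant $Q\subseteq\pi^{-1}(\Gamma)$. After changing signs, $Q=\{0<y_i<\epsilon\}$.
Write
\[
\pi^*(\operatorname{Re}f)=(\text{unit})\cdot y_1^{N_1}\cdots y_n^{N_n},\qquad
\pi^*\eta=(\text{unit})\cdot y_1^{k_1}\cdots y_n^{k_n}\,dy.
\]
Divergence means that $k_i+1\le N_i\,\ma$ for some $i$, which we may take to be $n$. Setting $m=N_n$, we have $m\ge1$ and
\begin{equation}\label{eq:ratio}
k_n+1\le m\cdot\ma.
\end{equation}

\smallskip
\noindent\emph{Step 2: a stationary arc.}
Order the fraction field of $\R[[y_1,\dots,y_n]]$ by giving a power series the sign of the coefficient of its lexicographically least monomial.
Adjoin indeterminates $u_{ij}$, for $1\le i\le n$ and $j\ge1$, and extend the ordering in any way.
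Let $\mathbf R$ be the real closure of the resulting field, and let $K=\mathbf R(\sqrt{-1})$.
The field $\mathbf R\langle t\rangle$, ordered by the sign of the leading coefficient, is real closed \cite[Section~2.6]{BPR06}.

Put $u_i(t)=\sum_{j\ge1}u_{ij}t^j$. Taylor's formula defines a ring homomorphism $\phi\colon\R[[y]]\to\mathbf R[[t]]$ by
\[
\phi(h)=h\bigl(y_1+u_1(t),\dots,y_{n-1}+u_{n-1}(t),\ t\,(y_n+u_n(t))\bigr).
\]
Each $\phi(y_i)$ is positive. If $h$ is a unit, then $\phi(h)$ has order zero and has the sign of $h(0)$.
Applying $\phi$ to the $2n$ real coordinates of $\pi$, we obtain a point
\[
\g\in\mathbf R[[t]]^{2n}=K[[t]]^n
\]
at which the polynomials describing $\Gamma$ have the same signs as on $Q$.
Thus $\g$ lies in the extension of $\Gamma$ to $\mathbf R\langle t\rangle$.
By the Tarski--Seidenberg transfer principle \cite[Section~5.2]{BCR98}, it satisfies over this field the conditions that define $S$.
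In particular, $f(\g)=(\operatorname{Re}f)(\g)$ has order $m$.

Given a rational $s\in(0,m)$, apply \eqref{eq:S} with $r=t^s$.
We get $\g'\in K\langle t\rangle^n$ such that $|\g'-\g|\le t^s$ and $t^s|\nabla f(\g')|\le5f(\g)$. Therefore
\[
\ord(\g'-\g)\ge s\qquad\text{and}\qquad\ord\nabla f(\g')\ge m-s.
\]
It follows that $\g(0)=\g'(0)$ is a critical point of $f$.
Since $|\g(0)|\le\rho$, another application of the transfer principle gives $\g(0)=0$.
Hence $\g$ is an $m$-stationary arc.

\smallskip
\noindent\emph{Step 3: the codimension.}
The derivations $D_{i0}=\de/\de y_i$ and $D_{ij}=\de/\de u_{ij}$ extend to $\mathbf R$, and then to elements of $\Der_\C(K)$. For $j\ge0$ they satisfy
\[
D_{ij}\phi(h)=t^j\phi(\de h/\de y_i)\quad\text{if } i<n,\qquad D_{nj}\phi(h)=t^{j+1}\phi(\de h/\de y_n).
\]
If $v_i=D_{i0}\g$, then $t^jv_i=D_{ij}\g$.
Moreover, if we write $\pi^*(dx)=(h_1+\sqrt{-1}\,h_2)\,dy$ with $h_1$ and $h_2$ real, then
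\[
\det(v_1,\dots,v_n)=t\,\bigl(\phi(h_1)+\sqrt{-1}\,\phi(h_2)\bigr).
\]
One of $\phi(h_1)$ and $\phi(h_2)$ has order $k_n$, and both have coefficients in $\mathbf R$. The determinant therefore has order at most $k_n+1$.
By Lemma~\ref{l:codim} and \eqref{eq:ratio}, the closure $C$ of $\g$ has $\codim(C)\le m\cdot\ma$. In particular, it is a cylinder.
\end{proof}

\begin{eg}\label{e:diagonal}
Let $f=x_1^{d_1}+\dots+x_n^{d_n}$, so that $\ma=\sum_i1/d_i$, and let $\g$ be $m$-stationary.
Suppose that $\ord\g_i<m/d_i$ for some $i$, and choose a rational $s$ strictly between these two numbers.
The corresponding $\g'$ has $\ord\g'_i=\ord\g_i<s$. This gives $m-s<(d_i-1)s$, contradicting $s<m/d_i$.
Hence $\ord\g_i\ge m/d_i$ for all $i$, and the closure of $\g$ has codimension at least $m\cdot\ma$.
Thus $\ma$ is exactly the least normalized codimension of a stationary arc.

By contrast, suppose that all $d_i$ equal $d$.
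The arcs through the origin with $\ord_\g(f)\ge2d-2$ have codimension at most $n+d-2$, and they lie in $\Cont^{\ge2d-2}(f,J_f^2)$.
Hence $\lct(f,J_f^2)\le(n+d-2)/(2d-2)$, which is close to $\ma/2$ when $n\gg d\gg1$.
\end{eg}

\section{The minimal exponent and the Milnor number}

The results of the two previous sections combine to give a family of lower bounds for $\mu$, one for each scale.

\begin{prop}\label{p:scales}
There are positive numbers $a_1,\dots,a_n$ with $a_1+\dots+a_n\le\ma$ such that, for every $s\in(0,1)$, we have
\[
\mu\ge\prod_{i\,:\,a_i<s}\frac{1-s}{a_i}.
\]
\end{prop}

\begin{proof}
Let $\g$ and $m$ be as in Theorem~\ref{t:stationary}, and put $a_i=w_i(\g)/m$. Lemma~\ref{l:codim} gives $\sum_ia_i\le\ma$.
Decreasing $s$ slightly does not change the set of indices with $a_i<s$, and it does not decrease the product. We may thus assume that $s$ is rational.

Since $\g$ is $m$-stationary, there is a Puiseux arc $\g'$ with $\ord(\g'-\g)\ge ms$ and $\ord_{\g'}(J_f)\ge m(1-s)$.
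Let $\g''=\g'+t^{m(1-s)}u$, where $u$ is a vector of new indeterminates.
We still have $\ord_{\g''}(J_f)\ge m(1-s)$.
By Lemma~\ref{l:perturb}, we have $w_i(\g'')\le m(1-s)$ for all $i$, and $w_i(\g'')\le ma_i$ whenever $a_i<s$.
The ideal $J_fR_\fm$ is generated by a regular sequence, so its multiplicity is $\mu$. Corollary~\ref{c:mult} now gives
\[
\mu\ge\prod_{i=1}^n\frac{m(1-s)}{w_i(\g'')}\ge\prod_{i\,:\,a_i<s}\frac{1-s}{a_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $d=n/\ma$. Since $\mu\ge1$, we may assume that $d>2$.
Let $\nu>1$ be the solution of $1+\nu+\log\nu=d$. We need to show that $\mu\ge\nu^n$.

Put $\sigma=1+\log\nu$, and apply Proposition~\ref{p:scales} with $s=\sigma/d$, so that $1-s=\nu/d$.
The numbers $b_i=da_i$ satisfy $\sum_ib_i\le n$.
Using $\log b_i\le b_i-1$, we obtain
\[
\log\mu\ge\sum_{b_i<\sigma}(\log\nu-\log b_i)\ge\sum_{b_i<\sigma}(\sigma-b_i)\ge\sum_{i=1}^n(\sigma-b_i)\ge n(\sigma-1)=n\log\nu.\qedhere
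\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Let $\nu=\mu^{1/n}$. By Theorem~\ref{t:main}, we have $\ma\,\nu\ge n\nu/(1+\nu+\log\nu)$.
The right-hand side is increasing for $\nu\ge1$, and $\nu\ge d-1$ because $J_f\subseteq\fm^{d-1}$. This proves i).

For ii), put $q=n/c\ge6$.
The Fermat hypersurface of degree $\lceil q\rceil$ has $\ma\le c$ and $\mu<q^n$, which gives the upper bound.
Conversely, if $\ma\le c$, then $1+\nu+\log\nu\ge q$, hence $\nu\ge q-1-\log q$.
The number $\theta=(1+\log q)/q$ is at most $1/2$, so $1-\theta\ge\exp(-2\theta)$. We conclude that
\[
\mu\ge q^n(1-\theta)^n\ge q^n\exp\bigl(-2c(1+\log q)\bigr)\ge q^n(3q)^{-2c}.\qedhere
\]
\end{proof}

We end with the nondegenerate case. Here a monomial valuation takes the place of the stationary arc. The argument is a version of Ky Fan's inequality that allows weights larger than $1/2$.

\begin{proof}[Proof of Proposition~\ref{p:nondeg}]
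Let $c$ be the minimum of $a_1+\dots+a_n$ over all $a\in\R^n_{\ge0}$ such that $a\cdot\beta\ge1$ for every monomial $x^\beta$ of $f$.
For a convenient nondegenerate $f$, the spectrum is computed by the Newton filtration \cite{Sai88}, and this gives $\ma\ge c$. It is therefore enough to show that $\mu^{1/n}\ge n/c-1$.

Choose a rational minimizer $a$. All $a_i$ are positive, since $f$ is convenient.
They are also less than $1$. Indeed, if $a_i\ge1$, then every monomial of $f\in\fm^2$ involving $x_i$ has weight greater than $1$, and we could decrease $a_i$.
Write $a_i=p_i/q$ with positive integers $p_i$ and $q$, and substitute $z_i^{p_i}$ for $x_i$.
This multiplies the colength of $J_f$ by $p_1\cdots p_n$, and it turns $\de f/\de x_i$ into a polynomial of order at least $q-p_i$. Hence
\begin{equation}\label{eq:bezout}
\mu\ge\prod_{i=1}^n\frac{1-a_i}{a_i}.
\end{equation}

For $0<s<1/2$, let
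\[
N(s)=\#\{i\mid a_i<s\}-\#\{i\mid a_i>1-s\}.
\]
Clearly $N(s)\le n$, and we claim that $N(s)\ge0$.
Raise the weights less than $s$ by a small $\epsilon$, and lower the weights greater than $1-s$ by $\epsilon$.
A monomial of $f$ of weight exactly $1$ has at most one factor of weight greater than $1-s$. If it has one, then it also has a factor of weight less than $s$.
The new weights thus still satisfy all the constraints. Their sum is $c+\epsilon N(s)$, so the claim follows from the minimality of $c$.

Computing the contribution of each $a_i$ separately, we find
\[
\int_0^{1/2}N(s)\,ds=\frac n2-c\qquad\text{and}\qquad\int_0^{1/2}\frac{N(s)}{s(1-s)}\,ds=\sum_{i=1}^n\log\frac{1-a_i}{a_i}.
\]
The function $1/s(1-s)$ is decreasing on $(0,1/2]$.
Among functions with values in $[0,n]$ and integral $\frac n2-c$, the second integral is therefore least for $n$ times the characteristic function of $[c/n,1/2]$.
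Its value is then $n\log(n/c-1)$, and \eqref{eq:bezout} completes the proof.
\end{proof}

\begin{rmk}
The logarithmic term in Theorem~\ref{t:main} arises because Proposition~\ref{p:scales} gives no contribution from the directions with $a_i\ge s$.
In the monomial case, \eqref{eq:bezout} accounts for these directions by assigning a different order to each partial derivative. We do not know a substitute for this along an arbitrary stationary arc.
We also do not know whether $\ma$ always equals the least normalized codimension of a stationary arc, as it does in Example~\ref{e:diagonal}.
\end{rmk}

\end{document}
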